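\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\bX}{\mathbb X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Resonance expansions for abstract wave equations and the optimal loss of derivatives}
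\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much regularity of the initial data is needed in the eigenvalue and resonance expansions of cosine and sine families on Banach spaces. The remainder is bounded by an explicit function of the shape of the resonance free region, the growth of the cut-off resolvent and the smoothness of the data. If the cut-off resolvent grows like $|\lambda|^{m-1}$ in a strip, the expansion costs $m+1$ derivatives in general. In spaces of Fourier type $p$ it costs $m+1/p-1/p'$ derivatives, provided the cut-offs satisfy a commutator condition. We show that the latter exponent is optimal on every $L^r$, $1\le r<\infty$, and that without the commutator condition $m+1$ is optimal even for self-adjoint generators. We also show that the exponent in the Weis--Wrobel stability theorem is optimal on $\ell^r$, $1<r<\infty$.
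\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the remainder in the resonance expansion of the solution $u(t)=C(t)x_0+S(t)x_1$ of
\begin{equation}
u''(t)=Au(t),\qquad u(0)=x_0,\quad u'(0)=x_1,
\end{equation}
where $A$ generates a cosine family $C$, with sine family $S$, on a complex Banach space $\bX$. For differential operators such expansions go back to Lax and Phillips \cite{LaxP} and Vainberg \cite{V}; see also \cite{DZ}. Latushkin and Pogan \cite{LP} developed an abstract version, in which bounded operators $Q_j$ play the role of cut-off functions and $\bX_j=\ker(Q_j-I)$ plays the role of data supported in a ball.

Suppose that $R_{ij}(\lambda)=Q_i(\lambda^2-A)^{-1}|_{\bX_j}$ continues meromorphically, with finitely many poles $\nu$, to a region $\re\lambda>g(\im\lambda)$, and that $\lambda R_{ij}(\lambda)$ grows there like $h(|\im\lambda|)$. The remainders $E^\kappa=E^\kappa_{ij}$ are defined for $x\in\bX_j$ and $t\ge0$ by
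\begin{equation}\label{expansion}
\begin{aligned}
Q_iC(t)x&=\sum_\nu\Res_{\lambda=\nu}\big(\lambda e^{\lambda t}R_{ij}(\lambda)x\big)+E^1(t)x,\\
Q_iS(t)x&=\sum_\nu\Res_{\lambda=\nu}\big(e^{\lambda t}R_{ij}(\lambda)x\big)+E^0(t)x.
\end{aligned}
\end{equation}
The residues are computed in \cite[Sections 3 and 5]{LP}, and the main theorems of that paper estimate the remainders. Take $h(s)=(1+s)^m$. When $g$ and $g'$ are bounded, \cite[Theorem 6.12]{LP} gives $E^1(t)x=O(e^{(\sup g+\eps)t})$ for $x\in\dom(A^n)\cap\bX_j$ with an integer $n$ such that $2n>m+1$. Its counterpart for $E^0$, \cite[Theorem 6.13]{LP}, needs a second continuation of the resolvent to a larger space of data. When $g$ tends to $-\infty$ at least logarithmically, \cite[Theorems 6.5 and 6.6]{LP} give the same rate for large $t$, in terms of $\|A^{n-1}x\|$.

Our first aim is a single estimate for all regions and all orders of smoothness. Let $\|x\|_{\sigma,q}$ be the Besov norm of order $\sigma$, normalized so that $A$ has order two, and let $e^{\omega t}$ be an a priori bound for $E^1$. Put $\delta=1/p-1/p'$ and
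\begin{equation}\label{Lambda}
\Lambda_\sigma(t)=\sup_{s\in\RR}\ \jb s^{-\sigma}\min\big\{e^{\omega t},\ \jb s^{\delta}h(|s|)e^{g(s)t}\big\}.
\end{equation}
We prove that, for a constant $t_0$ and all $t\ge t_0+1$,
\begin{equation}\label{main-intro}
\|E^1(t)x\|\lesssim\Lambda_\sigma(t-t_0)\|x\|_{\sigma,p},\qquad
\|E^0(t)x\|\lesssim\Lambda_{\sigma+1}(t-t_0)\|x\|_{\sigma,p}.
\end{equation}
One may always take $p=1$. One may take $p\in(1,2]$ if $\bX$ has Fourier type $p$ and the commutators $[A,Q_j]$ are of first order, in the sense of Hypothesis (L) below. Finite speed of propagation implies (L). The function $g$ only has to be continuous, and no second continuation is used.

For $h(s)=(1+s)^m$ it follows that $m+\delta$ derivatives give the rate $e^{t\sup g}$. More precisely, this rate holds whenever
\begin{equation}\label{threshold}
\sigma>\sigma_*:=(m+\delta)\,\frac{\omega-\sup g}{\omega-g_\infty},\qquad g_\infty=\limsup_{|s|\to\infty}g(s).
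\end{equation}
Thus, under (L), the expansion in a strip costs $m$ derivatives on a Hilbert space and $m+|1-2/r|$ derivatives on $L^r$. If $g\to-\infty$, however slowly, then any positive amount of smoothness suffices.

Our second aim is to show that these results are optimal, which we do by three constructions.
\begin{enumerate}
\item On every $L^r$, $1\le r<\infty$, and for monotone $g$ of at most logarithmic size, one generator attains the high frequency terms of the supremum \eqref{Lambda} for all $\sigma$ at once. In particular, $\sigma_*$ is the exact threshold.
\item Hypothesis (L) cannot be removed. Without it, $m+1$ derivatives may be needed for a self-adjoint $A$.
\item The exponent $m+|1-2/r|$ is optimal on $\ell^r$, $1<r<\infty$, even when there are no cut-offs.
\end{enumerate}
We do not claim that \eqref{main-intro} is sharp up to constants when the supremum is attained at low frequencies, or that the shift $t_0$ and the second Besov index are optimal.

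Two lines of earlier work are close to \eqref{main-intro}. The first applies quantified Tauberian theorems to a single cut-off orbit \cite{PV,BD,BBT,St,D}. It does not see the geometry of $\bX$ and corresponds to $\delta=1$. For $\omega=0$, negative $g$ non-decreasing in $|s|$, and integer orders, our case $p=1$ is essentially contained in the work of Stahn \cite{St}, who allows much larger $h$. The second line treats semigroups without cut-offs, with resolvent bounds on a half-plane. There the exponent $1/p-1/p'$ is due to Weis and Wrobel \cite{WW}, and the Besov endpoint to Deng, Rozendaal and Veraar \cite{DRV}; see also \cite{RV}. Those proofs rely on the resolvent identity, which $R_{ij}$ does not satisfy. We replace it by two Duhamel identities with cut-offs in time, a device familiar from local energy decay in Hilbert spaces \cite{V,Vo}, and combine them with a Tauberian argument. For semigroups, \cite{DRV} records that the exponent $m+\delta$ is sharp when $p=2$, and for other $p$ in the limit $m\to0$. Our third construction gives sharpness for every $m$, and on $\ell^r$ itself.

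\noindent\textbf{Plan of the paper.} Section~\ref{sec2} contains the hypotheses. In Section~\ref{sec3} we factorize the Laplace transform of the remainder. Section~\ref{sec4} proves \eqref{main-intro}, and Section~\ref{sec5} contains the examples. The main results are Theorems~\ref{t-main}, \ref{t-sharp}, \ref{t-hilbert} and \ref{t-global}.

\noindent\textbf{A glossary of notation.} We write $\jb z=1+|z|$, $\xi_-=\max\{-\xi,0\}$, $1/p+1/p'=1$ and $\widehat f(\lambda)=\int_\RR e^{-\lambda t}f(t)\rmd t$. Functions on $[0,\infty)$ are extended by zero, and integrals of operators are strong integrals. The space $\bX$ has Fourier type $p\in[1,2]$ if the Fourier transform is bounded from $L^p(\RR,\bX)$ to $L^{p'}(\RR,\bX)$. Every Banach space has Fourier type $1$, and $L^r$ has Fourier type $\min\{r,r'\}$. Constants in $\lesssim$ may depend on the cut-off indices and on fixed parameters, but not on $t$, $\lambda$, the frequency or the vectors.

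\section{Preliminaries}\label{sec2}

We use the basic properties of cosine families from \cite[Section 3.14]{ABHN}. In particular, $S'=C$, $S''x=ASx=SAx$ for $x\in\dom(A)$, and $\widehat S(\lambda)=(\lambda^2-A)^{-1}$ for large $\re\lambda$, where $S$ is restricted to $t\ge0$.

\subsection{The hypotheses}\leavevmode

\noindent\textbf{Hypothesis (Q).} The operators $Q_j\in\cB(\bX)$, $j\in\NN$, and the spaces $\bX_j=\ker(Q_j-I)$ satisfy:
\begin{enumerate}
\item[(i)] $Q_jQ_l=Q_lQ_j=Q_j$ for $l>j$;
\item[(ii)] $Q_j\dom(A)\subset\dom(A)$ and $A(\dom(A)\cap\bX_j)\subset\bX_j$;
\item[(iii)] $Q_jAQ_lx=Q_jAx$ for $l>j$ and $x\in\dom(A)$.
\end{enumerate}
Note that $\bX_j\subset Q_j\bX\subset\bX_{j+1}$. By the closed graph theorem, $[A,Q_j]=AQ_j-Q_jA$ is bounded from $\dom(A)$ to $\bX$.

\noindent\textbf{Hypothesis (R).} There are $\omega\in\RR$, a continuous $g:\RR\to(-\infty,\omega]$, and a continuous non-decreasing $h:[0,\infty)\to[1,\infty)$ with $h(2s)\lesssim h(s)$, such that for all $i,j$:
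\begin{enumerate}
\item[(i)] $R_{ij}$ continues meromorphically to $\Omega=\{\lambda:\re\lambda>g(\im\lambda)\}$ with finitely many poles. The function $H_{ij}$ obtained by subtracting its principal parts satisfies, for some $\beta_{ij}\ge0$,
\[
\|H_{ij}(\lambda)\|\lesssim\jb\lambda^{-1}h(|s|)e^{\beta_{ij}\xi_-},\qquad\lambda=\xi+\rmi s\in\Omega,\quad\xi\le\omega+1;
\]
\item[(ii)] $\|E^1_{ij}(t)\|\lesssim e^{\omega t}$ for $t\ge0$.
\end{enumerate}
By \eqref{expansion}, $\widehat{E^0_{ij}}=H_{ij}$ and $E^1_{ij}=(E^0_{ij})'$.

\begin{remark}
Part (ii) follows from (i) if $\|Q_iC(t)|_{\bX_j}\|\lesssim e^{\omega t}$. Indeed, then $\|\lambda R_{ij}(\lambda)\|\lesssim(\re\lambda-\omega)^{-1}$ for $\re\lambda>\omega$, so the poles of $\lambda R_{ij}$ lie in $\re\lambda\le\omega$, and those with $\re\lambda=\omega$ are simple. Our Hypothesis (Q) is a part of the hypothesis of the same name in \cite{LP}. The assumptions of \cite[Theorems 6.5, 6.6, 6.12, 6.13]{LP} imply (R), with some power $h$ and with $g=g_*+\eps$, where $g_*$ is the boundary curve used there. (Just to the right of $\re\lambda=\omega$ one uses the resolvent identity, as in the proof of \cite[Lemma 3.9]{LP}.)
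\end{remark}

The last hypothesis is needed only for $p>1$.

\noindent\textbf{Hypothesis (L).} For each $j$ there are $j'>j$ and $\tau>0$ such that
\[
\|[A,Q_{j'}]S(t)Q_jx\|+\|Q_jS(t)[A,Q_{j'}]x\|\lesssim\|x\|,\qquad0\le t\le\tau,\quad x\in\dom(A).
\]

This is trivial if all $Q_j=I$. It also holds under finite speed of propagation, that is, if for each $j$ there is $l$ with $C(t)Q_j=Q_lC(t)Q_j$ and $Q_jC(t)=Q_jC(t)Q_l$ for small $t$. In that case both terms vanish for $j'>\max\{j,l\}$, by (Q).

We call $p$ \emph{admissible} if $p=1$, or if $1<p\le2$, $\bX$ has Fourier type $p$ and (L) holds.

\subsection{Spaces of initial data}
Fix $n\in\NN$. Let $D_j=\dom(A^n)\cap\bX_j$, with the norm $\|z\|_n=\sum_{d\le n}\|A^dz\|$. For $x\in\bX_j$, $0<\sigma<2n$ and $1\le q\le\infty$ put
\[
K(\eps,x)=\inf_{z\in D_j}\big(\|x-z\|+\eps^{2n}\|z\|_n\big),\qquad
\|x\|_{\sigma,q}=\big\|\big(2^{l\sigma}K(2^{-l},x)\big)_{l\ge0}\big\|_{\ell^q}.
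\]
Then $\|x\|_{\sigma,q}\lesssim\|x\|_n$ on $D_j$. Suppose that $Q_j$ preserves $\dom(A^n)$, which is automatic for $n=1$. Replacing $z$ by $Q_jz$ shows that on $\bX_j$ the norm $\|\cdot\|_{\sigma,q}$, computed with $j+1$ in place of $j$, is equivalent to the norm of the usual space $(\bX,\dom(A^n))_{\sigma/2n,q}$. For the Laplacian on $L^2(\RR^d)$ and $q=2$ this is the norm of $H^\sigma$.

\subsection{A growth estimate}
\begin{lemma}\label{l-growth}
Assume (Q) and (R). Then $\|E^0(t)\|\lesssim e^{\omega t}$ for $t\ge0$. Moreover, if $x\in D_j$, then $(E^0x)^{(2d+\kappa)}=E^\kappa A^dx$ on $[0,\infty)$ for $d\le n$ and $\kappa=0,1$.
\end{lemma}
\begin{proof}
For $\omega>0$, integrate (R)(ii). For $\omega<0$, integration gives $E^0(t)=E^0(\infty)+O(e^{\omega t})$, and $E^0(\infty)=0$ because $H_{ij}$ is holomorphic at $0$.

Let $\omega=0$ and $G(t)=e^{-\eps t}E^0(t)x$ with $0<\eps\le1$. Since $\|E^0(t)\|\lesssim1+t$, we have $\|G(t)-G(t')\|\lesssim\jb{t-t'}\|x\|$ on $\RR$, uniformly in $\eps$. Take a Schwartz function $\rho$ with integral one and Fourier transform supported in $[-1,1]$. Then $\|G-\rho*G\|_\infty\lesssim\|x\|$. Fourier inversion and (R)(i) give $\|\rho*G\|_\infty\lesssim\|x\|$. Now let $\eps\to0$.

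For $x\in\dom(A)\cap\bX_j$ the identity $R_{ij}(\lambda)Ax=\lambda^2R_{ij}(\lambda)x-Q_ix$ persists in $\Omega$. Hence $(E^0x)''=E^0Ax$, and the last assertion follows by induction.
\end{proof}

\section{A Factorization of the Remainder}\label{sec3}

Throughout this section $i$, $j$ and $n$ are fixed. We first express the cut-off sine family as a time average with localized coefficients.

\begin{lemma}\label{l-duhamel}
Assume (Q) and (L). There are $l\in\NN$ and strongly continuous $a,b:\RR\to\cB(\bX)$, supported in $[0,1/2]$, such that:
\begin{enumerate}
\item[(i)] $Q_iS(t)=\int a(r)S(t-r)\rmd r$ and $S(t)Q_j=\int S(t-r)b(r)\rmd r$ for all $t\in\RR$;
\item[(ii)] $a(r)Q_l=a(r)$ and $Q_lb(r)=b(r)$;
\item[(iii)] for $x\in D_j$ we have $b(\cdot)x\in C^{2n}(\RR,\bX)$, with norm $\lesssim\|x\|_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $i'$, $j'$ and a common $\tau\le1/2$ from (L). For $0\le r\le\tau$ the operators $[A,Q_{j'}]S(r)Q_j$ and $Q_iS(r)[A,Q_{i'}]$ extend to uniformly bounded operators $\Gamma(r)$ and $\widetilde\Gamma(r)$. These are strongly continuous by density, and they vanish at $r=0$. Let $\Psi$ be smooth, equal to $1$ near $0$ and to $0$ near $\tau$. On $[0,\tau]$ put
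\[
b=\Psi\Gamma-Q_{j'}(\Psi''S+2\Psi'C)Q_j,\qquad a=-\Psi\widetilde\Gamma-Q_i(\Psi''S+2\Psi'C)Q_{i'},
\]
and put $a=b=0$ elsewhere.

Let $x\in\dom(A)$ and $w=\Psi Q_{j'}SQ_jx$. Then $w(0)=0$, $w'(0)=Q_jx$ and $w''-Aw=-bx$, so
\[
\frac{\mathrm d}{\mathrm dr}\big(S(t-r)w'(r)+C(t-r)w(r)\big)=-S(t-r)b(r)x.
\]
Similarly, $W=\Psi Q_iSQ_{i'}$ satisfies $W(0)=0$, $W'(0)=Q_i$ and $W''-WA=-a$ on $\dom(A)$, so
\[
\frac{\mathrm d}{\mathrm dr}\big(W'(r)S(t-r)x+W(r)C(t-r)x\big)=-a(r)S(t-r)x.
\]
Integration over $[0,\tau]$ and density prove (i). Assertion (ii) follows from (Q), with $l=\max\{i',j'\}+1$.

Let $x\in D_j$. Then $A^dx\in\bX_j$ for $d\le n$, so $[A,Q_{j'}]A^dx=0$ for $d<n$. Taylor's formula reads
\[
S(r)x=\sum_{d<n}\frac{r^{2d+1}}{(2d+1)!}A^dx+I_rA^nx,\qquad I_r=\int_0^r\frac{(r-r')^{2n-1}}{(2n-1)!}S(r')\rmd r'.
\]
The operator $I_r$ is bounded from $\bX$ to $\dom(A)$, so the commutator can be taken under the integral in $[A,Q_{j'}]I_rQ_j$, first on $\dom(A)$ and then by density. We get
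\[
\Gamma(r)x=\int_0^r\frac{(r-r')^{2n-1}}{(2n-1)!}\Gamma(r')A^nx\rmd r'.
\]
Thus $\Gamma(\cdot)x$ is of class $C^{2n}$, and its derivatives up to this order vanish at $0$. The other terms of $b(\cdot)x$ are of class $C^{2n}$ and vanish near $0$. This proves (iii).
\end{proof}

For $k\in\ZZ$ let $\Pi_k=\{\xi+\rmi s:\xi\le\omega+1,\ k\le s\le k+1\}$. The next proposition is our substitute for the resolvent identity.

\begin{proposition}\label{p-factor}
Assume (Q) and (R), and let $p$ be admissible. There are $F:\RR\to\cB(\bX_j,\bX)$, a number $\beta\ge0$, and seminorms $u_k$ on $\bX_j$ and $v_k$ on $\bX^*$, $k\in\ZZ$, such that:
\begin{enumerate}
\item[(i)] $F(t)=0$ for $t\le0$ and $F(t)=E^0(t)$ for $t\ge1$;
\item[(ii)] $Fx\in C^1(\RR,\bX)$ and $\|F^{(d)}(t)x\|\lesssim e^{\omega t}\|x\|$ for $d\le1$; if $x\in D_j$, then $Fx\in C^{2n+1}(\RR,\bX)$ and $\|F^{(d)}(t)x\|\lesssim e^{\omega t}\|x\|_n$ for $d\le2n+1$;
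\item[(iii)] $\widehat F$ is holomorphic in $\Omega$, and for $\lambda=\xi+\rmi s\in\Omega\cap\Pi_k$,
\[
|\langle\widehat F(\lambda)x,x^*\rangle|\lesssim\jb\lambda^{-1}h(|k|)e^{\beta\xi_-}u_k(x)v_k(x^*);
\]
\item[(iv)] $\|(v_k(x^*))\|_{\ell^{p'}}\lesssim\|x^*\|$, $\|(u_k(x))\|_{\ell^{p'}}\lesssim\|x\|$, and $\|(\jb k^{2n}u_k(x))\|_{\ell^{p'}}\lesssim\|x\|_n$ for $x\in D_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Case 1: $p=1$.} Let $F=\psi E^0$, where $\psi$ is smooth, vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Assertion (i) is clear, and (ii) follows from Lemma~\ref{l-growth}. The transform of a function in $C^1([0,1],\bX)$ is entire and is $O(\jb\lambda^{-1}e^{\xi_-})$. We apply this to $(1-\psi)E^0x$ and, for $x\in D_j$, to $(Fx)^{(2n)}-FA^nx$. With $\beta=\beta_{ij}+1$ we obtain on $\Omega\cap\Pi_k$
\[
\|\widehat F(\lambda)x\|\lesssim\jb\lambda^{-1}h(|k|)e^{\beta\xi_-}\|x\|,\qquad
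\|\lambda^{2n}\widehat F(\lambda)x\|\lesssim\jb\lambda^{-1}h(|k|)e^{\beta\xi_-}\|x\|_n.
\]
Now take $v_k(x^*)=\|x^*\|$ and $u_k(x)=\sup_{\Omega\cap\Pi_k}\jb\lambda h(|k|)^{-1}e^{-\beta\xi_-}\|\widehat F(\lambda)x\|$.

\textbf{Case 2: $p>1$.} With $a$, $b$ and $l$ from Lemma~\ref{l-duhamel}, let $F=a*E^0_{ll}*b$ on $\bX_j$. Then $\widehat F=\widehat aH_{ll}\widehat b$ is holomorphic in $\Omega$. For $t\ge1$, Lemma~\ref{l-duhamel}(i)--(ii) shows that $F(t)-Q_iS(t)$ is an exponential polynomial with exponents in $\Omega$. Hence the same is true of $F(t)-E^0_{ij}(t)$. The transform of this last difference has no poles in $\Omega$, so the exponential polynomial vanishes. This proves (i). Assertion (ii) follows from Lemma~\ref{l-growth}, Lemma~\ref{l-duhamel}(iii) and the formula
\[
F'x=a*\big(E^0_{ll}(0)bx+E^1_{ll}*bx\big).
\]
Assertion (iii) holds with $\beta=\beta_{ll}+2$ and
\[
u_k(x)=\sup_{\lambda\in\Pi_k}e^{-\xi_-}\|\widehat b(\lambda)x\|,\qquad v_k(x^*)=\sup_{\lambda\in\Pi_k}e^{-\xi_-}\|\widehat a(\lambda)^*x^*\|.
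\]

It remains to prove (iv). Fourier type gives $\|\widehat b(\xi+\rmi\,\cdot)x\|_{L^{p'}}\lesssim e^{\xi_-/2}\|x\|$. Since $\|\widehat b(\lambda)x\|^{p'}$ is subharmonic, the mean value inequality on unit discs yields
\[
\sum_ku_k(x)^{p'}\lesssim\int_{-\infty}^{\omega+2}e^{-p'\xi_-}\|\widehat b(\xi+\rmi\,\cdot)x\|_{L^{p'}}^{p'}\rmd\xi\lesssim\|x\|^{p'}.
\]
The same argument applied to $b^{(2n)}x$, whose transform is $\lambda^{2n}\widehat b(\lambda)x$, gives the weighted bound. Finally, let $z\in C_c(\RR,\bX)$ have Fourier transform $\widetilde z$. Then
\[
\Big|\int\langle z(s),\widehat a(\xi+\rmi s)^*x^*\rangle\rmd s\Big|
=\Big|\int_0^{1/2}e^{-\xi r}\langle a(r)\widetilde z(r),x^*\rangle\rmd r\Big|
\lesssim e^{\xi_-/2}\|z\|_{L^p}\|x^*\|.
\]
By duality, $\|\widehat a(\xi+\rmi\,\cdot)^*x^*\|_{L^{p'}}\lesssim e^{\xi_-/2}\|x^*\|$, and subharmonicity gives the bound for $v_k$.
\end{proof}

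Splitting $x=(x-z)+z$ in (iv), we see that
\begin{equation}\label{dyadic}
\Big\|\big(u_k(x)\big)_{2^l\le\jb k<2^{l+1}}\Big\|_{\ell^{p'}}\lesssim K(2^{-l},x),\qquad l\ge0.
\end{equation}

\section{Estimates of the Remainder Terms}\label{sec4}

We now cut the frequencies at a height $N$. Above $N$ we use the a priori bound, and below $N$ we shift the contour. The cut-off is made by a polynomial factor, as in Newman's method \cite{N,BD}, used in the convolution form of \cite{CS}. Put $g_k=\max_{[k,k+1]}g$ and $t_0=\beta+1$.

\begin{lemma}\label{l-master}
Assume (Q) and (R), and let $p$ be admissible. For $\kappa=0,1$, $t\ge t_0+1$, $N\in\NN$ and $x\in\bX_j$,
\begin{equation}\label{master}
\|E^\kappa(t)x\|\lesssim N^{\kappa-1}e^{\omega t}K(1/N,x)+\Big(\sum_{-N\le k<N}\big(\jb k^{\kappa-1}h(|k|)e^{g_k(t-t_0)}u_k(x)\big)^p\Big)^{1/p}.
\end{equation}
The estimate also holds for $N=\infty$, with the first term omitted.
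\end{lemma}
\begin{proof}
Since $h$ is doubling, we can fix an integer $M\ge2n+2$ with $h(s)\lesssim\jb s^{M-1}$. Let
\[
\phi(z)=(1-z^{2n+2})^M,\qquad\rho(r)=\frac1{2\pi}\int_{-1}^1e^{\rmi rs}\phi(s)\rmd s,\qquad\rho_N(r)=N\rho(Nr).
\]
Then $|\rho(r)|\lesssim\jb r^{-M-1}$, $\int\rho=1$, and the moments of $\rho$ of orders $1,\dots,2n+1$ vanish. By Taylor's formula, $\|G-\rho_N*G\|_\infty\lesssim N^{-d}\|G^{(d)}\|_\infty$ for $0\le d\le2n+1$ and $G\in C^d$.

Put $\omega_t=\omega+1/t$ and $G(r)=e^{-\omega_tr}F^{(\kappa)}(r)x$. Write $x=(x-z)+z$ with $z\in D_j$, and use $d=1-\kappa$ for the first part and $d=2n+1-\kappa$ for the second. Proposition~\ref{p-factor}(i)--(ii) gives
\begin{equation}\label{high}
\|E^\kappa(t)x-e^{\omega_tt}(\rho_N*G)(t)\|\lesssim N^{\kappa-1}e^{\omega t}K(1/N,x).
\end{equation}
Since $G$ is integrable,
\[
e^{\omega_tt}(\rho_N*G)(t)=\frac1{2\pi\rmi}\int_{\omega_t-\rmi N}^{\omega_t+\rmi N}e^{\lambda t}\phi\Big(\frac{\lambda-\omega_t}{\rmi N}\Big)\lambda^\kappa\widehat F(\lambda)x\rmd\lambda.
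\]
The rectangles $[g_k+1/t,\omega_t]+\rmi[k,k+1]$ lie in $\Omega$. We may therefore move the path to the staircase formed by their left sides for $-N\le k<N$, the horizontal segments joining these sides, and two end segments at the heights $\pm N$.

Pair the integral with $x^*$, $\|x^*\|\le1$. On $\Pi_k$ the factors $\phi$ and $\jb\lambda^{\kappa-1}\jb k^{1-\kappa}$ are bounded by fixed powers of $\jb\xi$, uniformly in $N$ and $t$, and hence by a multiple of $e^{\xi_-}$. Also $e^{\xi_-}\lesssim e^{-\xi}$ there. So on $\Omega\cap\Pi_k$, for $-N\le k<N$, the integrand is
\begin{equation}\label{integrand}
\lesssim\jb k^{\kappa-1}h(|k|)e^{\xi(t-t_0)}u_k(x)v_k(x^*).
\end{equation}
The $k$th vertical side contributes at most a constant times \eqref{integrand} at $\xi=g_k$. The horizontal segment at height $k$ lies in both $\Pi_{k-1}$ and $\Pi_k$. As $t-t_0\ge1$, its integral is bounded by the contribution just found for the index, $k-1$ or $k$, with the larger value of $g_{k-1},g_k$. H\"older's inequality and Proposition~\ref{p-factor}(iv) now give the second term in \eqref{master}.

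On the end segments $\phi$ supplies an additional factor $N^{-M}$, because it vanishes to order $M$ at $\pm1$. By \eqref{dyadic} they contribute $O(N^{\kappa-2}e^{\omega t}K(1/N,x))$. Together with \eqref{high} this proves \eqref{master}.

As $N\to\infty$, the contribution of the end segments tends to zero. So does the left side of \eqref{high}, since $G$ is bounded and continuous. This proves the last assertion.
\end{proof}

\begin{theorem}\label{t-main}
Assume (Q) and (R), let $p$ be admissible, and let $\delta=1/p-1/p'$. Then for all $i,j$ and $0<\sigma<2n$ there is $t_0$ such that
\[
\|E^\kappa_{ij}(t)x\|\lesssim\Lambda_{\sigma+1-\kappa}(t-t_0)\,\|x\|_{\sigma,p},\qquad\kappa=0,1,\quad t\ge t_0+1,\quad x\in\bX_j,
\]
where $\Lambda$ is defined in \eqref{Lambda}.
\end{theorem}
\begin{proof}
Write $t'=t-t_0$ and $\sigma'=\sigma+1-\kappa$. Consider the closed set of $s\in\RR$ for which $\jb s^\delta h(|s|)e^{g(s)t'}\ge e^{\omega t'}$. If it is empty, take $N=\infty$. Otherwise let $s_*$ be a point of least modulus in it, and take $N=\max\{1,\lfloor|s_*|\rfloor\}$. In the second case $N^{-\sigma'}e^{\omega t}\lesssim\Lambda_{\sigma'}(t')$, which takes care of the first term in \eqref{master}.

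In both cases $\jb s^\delta h(|s|)e^{g(s)t'}\lesssim e^{\omega t'}$ for $|s|\le N$; for $|s|\le1$ this follows from $g\le\omega$. Choosing $s\in[k,k+1]$ with $g(s)=g_k$, we get
\[
\jb k^{\delta-\sigma'}h(|k|)e^{g_kt'}\lesssim\Lambda_{\sigma'}(t'),\qquad-N\le k<N.
\]
Hence the second term in \eqref{master} is $\lesssim\Lambda_{\sigma'}(t')\|(\jb k^{\sigma-\delta}u_k(x))\|_{\ell^p}$. By H\"older's inequality and \eqref{dyadic}, the $\ell^p$ norm of $(u_k(x))$ over the $l$th dyadic block is $\lesssim2^{l\delta}K(2^{-l},x)$. Summing the $p$th powers over $l$ finishes the proof.
\end{proof}

\begin{corollary}\label{c-rates}
In Theorem~\ref{t-main} let $h(s)=\jb s^m$ with $m\ge0$, and let $\gamma=\sup g<\omega$. Define $\sigma_*$ by \eqref{threshold}, with $\sigma_*=0$ if $g_\infty=-\infty$. The following estimates hold for all $t\ge0$ and $x\in\bX_j$.
\begin{enumerate}
\item[(i)] If $\sigma>\sigma_*$, or if $\sigma=m+\delta>0$, then $\|E^1(t)x\|\lesssim e^{\gamma t}\|x\|_{\sigma,p}$.
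\item[(ii)] If $0<\sigma<m+\delta$, then $\|E^1(t)x\|\lesssim e^{\gamma_\sigma t}\|x\|_{\sigma,p}$, where $\gamma_\sigma=\omega-\sigma(\omega-\gamma)/(m+\delta)$.
\item[(iii)] If $g(s)\le-c\log|s|$ for some $c>0$ and all large $|s|$, or if $m=0$ and $p=2$, then $\|E^\kappa(t)x\|\lesssim e^{\gamma t}\|x\|$ for $\kappa=0,1$.
\end{enumerate}
Assertions (i) and (ii) hold for $E^0$ with $\sigma+1$ in place of $\sigma$ in the conditions and in $\gamma_\sigma$.
\end{corollary}
\begin{proof}
Bounded time intervals are covered by (R)(ii) and Lemma~\ref{l-growth}. For $0\le\theta\le1$, the minimum in \eqref{Lambda} is at most $\jb s^{\theta(m+\delta)}e^{((1-\theta)\omega+\theta g(s))t}$. The choice $\theta=\sigma/(m+\delta)$ gives (ii), and $\theta=1$ gives (i) when $\sigma\ge m+\delta$. If $\sigma_*<\sigma<m+\delta$, then $g_\infty<\gamma$. Choose $g_1\in(g_\infty,\gamma)$ so that $\theta=(\omega-\gamma)/(\omega-g_1)$ satisfies $\theta(m+\delta)\le\sigma$. Use this $\theta$ where $g(s)\le g_1$, and $\theta=1$ on the remaining bounded set of $s$. This proves (i).

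For (iii), use \eqref{master} with $N=\infty$. In the logarithmic case take $p=1$, and note that $e^{g_k(t-t_0)}\lesssim e^{\gamma t}\jb k^{-m-2}$ once $t-t_0\ge(m+2)/c$. If $m=0$ and $p=2$, use $\|(u_k(x))\|_{\ell^2}\lesssim\|x\|$.
\end{proof}

The logarithmic case of (iii) is the abstract form of Vainberg's classical argument. It removes the regularity of the data, the waiting time and the condition on $g'$ from \cite[Theorems 6.5 and 6.6]{LP}.

\section{Examples and Optimality}\label{sec5}

For an operator $E$ on $\bX_j$ we write $\|E\|_{(\sigma,q)}=\sup\{\|Ex\|:\|x\|_{\sigma,q}\le1\}$, and $\|E\|_{(0,q)}=\|E\|$. Below, $0\le\sigma<2n$ and $q\in[1,\infty]$ are arbitrary. The definition of $K$ shows that
\begin{equation}\label{test}
x\in D_j,\quad\|x\|\lesssim1,\quad\|x\|_n\lesssim N^{2n}\quad\Longrightarrow\quad\|E\|_{(\sigma,q)}\gtrsim N^{-\sigma}\|Ex\|.
\end{equation}
Fix a smooth $\chi:\RR\to[0,1]$ with $\{\chi=1\}=(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put $\chi_j(y)=\chi(|y|-j)$. Each example is a direct sum of blocks, and all estimates below are uniform in the block.

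\subsection{The lower bound on $L^r$}
The generator will be the free wave operator. The cut-offs will observe, along with a neighborhood of the origin, a filtered copy of the wave at distance $T$.

\begin{theorem}\label{t-sharp}
Let $1\le r<\infty$ and $\delta=|1-2/r|$. Let $\omega$, $g$ and $h$ be as in the first sentence of (R). Assume that $g$ is even, monotone on $[0,\infty)$, and satisfies $\omega-g(s)\le c_0\log(2+|s|)$. Then there are $A$ and $Q_j$ on a space isometric to $L^r(\RR)$ which satisfy (Q), (L) and (R), with no poles, such that
\begin{equation}\label{lower}
\|E^1_{11}(t)\|_{(\sigma,q)}\gtrsim s^{-\sigma}\min\big\{e^{\omega t},\ s^\delta h(s)e^{g(s)t}\big\}
\end{equation}
for all large $s$ and all large integers $t$ with $(\omega-g(s))t\le\sqrt s$. If $r=2$ and $\omega=0$, then $A$ is self-adjoint.
\end{theorem}
\begin{proof}
\textbf{Step 1: an operator-valued trigonometric polynomial.} Let $N$ be a large integer and $J=\ZZ\cap[2N,3N)$. Give $\TT$ its normalized measure. If $r\le2$, let $Z_1=L^r(\TT)$ and $Z_2=\ell^r(\ZZ)$; if $r>2$, interchange them. The coefficients of a vector are its Fourier coefficients in $L^r(\TT)$ and its entries in $\ell^r(\ZZ)$. Let $G_k:Z_1\to Z_2$ multiply the $k$th coefficient by $N^{-\delta}$ and discard the others, and put $G(z)=\sum_{k\in J}e^{\rmi kz}G_k$. By the Hausdorff--Young and H\"older inequalities,
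\[
\|G_k\|=N^{-\delta},\qquad\|G(z)\|\le1.
\]
Let $V(z)$ be the isometric group, on either space, which multiplies the $k$th coefficient by $e^{\rmi kz}$. Then $G(z)=G(0)V(z)=V(z)G(0)$.

Fix $0\ne\zeta\in C_c^\infty(2,3)$. The sequence $(\zeta(k/N))$ has $\ell^r$ norm $\asymp N^{1/r}$. By Poisson summation, the polynomial with these coefficients has $L^r$ norm $\asymp N^{1/r'}$. So the unit vector $v\in Z_1$ with coefficients proportional to $\zeta(k/N)$ satisfies
\begin{equation}\label{v}
\|G(z)v\|\asymp1,\qquad\|V^{(d)}(z)v\|\lesssim N^d\quad(d\le2n).
\end{equation}

\textbf{Step 2: the filter.} Put $\alpha_N=\omega-\min_{[N,4N]}g$. The blocks are indexed by the pairs of integers $(N,T)$ with $N\ge N_0$, $T\ge48$ and $\alpha_NT\le3\sqrt N$, where $N_0\ge64$ is large. Fix an integer $c_1\ge12c_0+3$, and put $L=c_1T$ and $\ell=6+T/\sqrt N\le T/4$.

We build a window by repeated convolution, a standard construction which is also used in \cite{D}. Let $w$ be the convolution of the indicator of $[-\ell,\ell]$, a fixed smooth probability density on $[-1,1]$, and $L$ copies of the uniform probability density on $[-\ell/2L,\ell/2L]$. Then $w$ is supported in $[-2\ell,2\ell]$, equals $1$ on $[-2,2]$, and satisfies
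\begin{equation}\label{window}
\|w\|_{C^2}\lesssim1,\qquad|\widehat w(\mu)|\le e^{2\ell|\re\mu|}\big(2c_1\sqrt N/|\mu|\big)^{c_1T}\quad(|\mu|\ge2).
\end{equation}
Fix a Schwartz function $\varphi_0\ne0$ with Fourier transform supported in $[-1,1]$. Define
\[
\varphi=\varphi_0w,\qquad\theta=\min\{1,N^\delta h(N)e^{-\alpha_NT}\},\qquad f(T+z)=\theta\varphi(z)G(z).
\]
The function $f$ is supported in $[T/2,3T/2]$ and is uniformly bounded in $L^1\cap L^\infty$. We claim that
\begin{equation}\label{filter}
\|\widehat f(\lambda-\omega)\|\lesssim h(|s|)e^{13\xi_-},\qquad\lambda=\xi+\rmi s\in\Omega.
\end{equation}
For $\xi\ge\omega$ this follows from the $L^1$ bound. Otherwise let $\alpha=\omega-\xi$, so that $0<\alpha<\omega-g(s)$ and
\[
\|\widehat f(\lambda-\omega)\|\le\theta e^{\alpha T}N^{-\delta}\sum_{k\in J}|\widehat\varphi(-\alpha+\rmi(s-k))|.
\]

If $s\in[N,4N]$, then $\alpha\le\alpha_N$ and $2\ell\alpha\le12\alpha+6$. Two integrations by parts bound the $k$th term of the sum by a multiple of $\jb{s-k}^{-2}e^{13\alpha}$. The definition of $\theta$ then gives \eqref{filter}.

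If $s\notin[N,4N]$, put $D=\max\{N,|s|\}/5$. Then $|s-k|\ge D+1$ for $k\in J$. For large $N_0$ we also have $2c_1\sqrt N/D\le D^{-1/3}$ and $\alpha\le2c_0\log D$. Now $\widehat\varphi(\mu)$ is the integral of $\widehat w(\mu-\rmi s')$ over $|s'|\le1$ against a fixed bounded function. Hence \eqref{window} gives
\[
\|\widehat f(\lambda-\omega)\|\lesssim Ne^{2\alpha T}D^{-c_1T/3}\le ND^{-T}\lesssim1,
\]
which proves the claim.

\textbf{Step 3: the generator and the cut-offs.} A block consists of pairs $x=(x_1,x_2)$ of odd functions on $\RR$, with values in $Z_1$ and $Z_2$ respectively, normed by
\[
\|x\|^r=\|e^{\omega|y|}x_1\|_{L^r}^r+\|e^{-|\omega||y|}x_2\|_{L^r}^r.
\]
Let $\bX$ be the $\ell^r$-sum of the blocks. It is the $L^r$-space of a separable non-atomic measure. Let $A=\partial_y^2$, so that $C(t)x=\frac12(x(\cdot+t)+x(\cdot-t))$ and $\|C(t)\|\le e^{|\omega t|}$. Since the functions are odd, Huygens' principle holds: if $x$ is supported in $[-d_1,d_1]$, then $S(t)x=0$ on $[-d_2,d_2]$ for $|t|\ge d_1+d_2$.

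On the block $(N,T)$ put
\[
\cF(x_1,x_2)=\Big(0,\ 2\int e^{\omega z}f(z)C(z)x_1\rmd z\Big).
\]
Since $\omega z-|\omega||y|\le\omega|y\pm z|$ for $z\ge0$, the operators $\cF$ are uniformly bounded. They commute with $C(t)$ and $A$. Define
\begin{equation}\label{cutoffs}
Q_j=\chi_j(I+\cF)\quad\text{if }j<T/8,\qquad Q_j=\chi_{j+2T}\quad\text{if }j\ge T/8.
\end{equation}
By the location of the support of $f$, we have $\chi_j\cF\chi_l=0$ for $j,l<T/8$, and $\chi_j\cF\chi_{l+2T}=\chi_j\cF$ for $j<T/8$ and all $l$. The same relations hold with $A$ inserted after $\cF$. This gives (Q)(i) and (Q)(iii). It also shows that on the block $\bX_j$ consists of the functions supported in $\{|y|\le j\}$, or in $\{|y|\le j+2T\}$, respectively.

The commutator $[A,Q_j]$ is a first order differential operator with uniformly bounded coefficients, composed with $I+\cF$ or with $I$. Since $\partial_yS(t)x=\frac12(x(\cdot+t)-x(\cdot-t))$, both $[A,Q_j]S(t)$ and $S(t)[A,Q_j]$ are bounded. Thus (Q)(ii) and (L) hold.

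\textbf{Step 4: Hypothesis (R).} Fix $i$, $j$ and $x\in\bX_j$, and put $d=i+j+1$. On the blocks with $T\le8(d+1)$, Huygens' principle shows that $Q_iS(t)x$ vanishes after a fixed time. Its derivative is bounded by a multiple of $\|x\|$, so it satisfies the bounds in (R), with an entire transform. The same applies to the term $\chi_iS(t)x$ on the other blocks. On those blocks the identity $2C(z)S(t)=S(t+z)+S(t-z)$ and Huygens' principle show that, for $t\ge0$, the remaining term $\chi_i\cF S(t)x$ has second component
\[
\int_{-d}^de^{\omega(t-z)}f(t-z)\chi_iS(z)x_1\rmd z.
\]
Its derivative is given by the same formula with $C$ in place of $S$, so it is $O(e^{\omega t}\|x\|)$. Its transform is
\[
\widehat f(\lambda-\omega)\int_{-d}^de^{-\lambda z}\chi_iS(z)x_1\rmd z.
\]
This is entire, and the integral is $O(\jb\lambda^{-1}e^{d|\xi|}\|x\|)$ by integration by parts. Now (R) follows from \eqref{filter}.

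\textbf{Step 5: the lower bound.} Given $s$ and $t$, take $T=t$. Take $N=\lceil s\rceil$ if $g$ is non-decreasing on $[0,\infty)$, and $N=\lfloor s/4\rfloor$ otherwise. Then $\alpha_N\le\omega-g(s)$, so $(N,T)$ is one of our pairs, and $\theta e^{\omega T}$ is at least a constant times the minimum in \eqref{lower}.

Let $\varphi_1(z)=e^{\omega z}\varphi_0(z)$. The functions $\varphi_1(\cdot\pm\frac12)$ are linearly independent on $(0,1)$. Otherwise, by analyticity, $\varphi_0(\cdot+1)$ would be a multiple of $\varphi_0$, which is impossible for a non-zero Schwartz function. So we can fix $\eta\in C_c^\infty(0,1)$ such that $c(y)=\int\varphi_1(z)\eta(y+z)\rmd z$ satisfies $c(\frac12)=1$ and $c(-\frac12)=0$.

In the block $(N,T)$ take $x=(x_1,0)$ with
\[
x_1(y)=\eta(y)V(-y)v-\eta(-y)V(y)v.
\]
By \eqref{v}, $x$ satisfies the assumptions of \eqref{test} with $j=1$. For $|y|\le1$ the second component of $E^1_{11}(T)x$ equals
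\[
\frac{\theta e^{\omega T}}2\int\varphi_1(z)G(z)\big(x_1(y+z)+x_1(y-z)\big)\rmd z
=\frac{\theta e^{\omega T}}2\big(c(y)G(-y)v-c(-y)G(y)v+O(N^{-1})\big).
\]
Here we used that $w=1$ on $[-2,2]$. The error collects the two terms containing $G(2z\pm y)$. Each is a sum over $k\in J$ of oscillatory integrals of size $O(N^{-2})$. By \eqref{v}, the right side has norm $\gtrsim\theta e^{\omega T}$ on a fixed interval around $y=\frac12$. Now \eqref{test} gives \eqref{lower}.
\end{proof}

\begin{remark}
Let $h(s)=\jb s^m$ and $m+\delta>0$ in Theorem~\ref{t-sharp}. The restriction $(\omega-g(s))t\le\sqrt s$ only excludes frequencies $s\lesssim t^3$. It is satisfied in each of the following cases.
\begin{enumerate}
\item[(i)] Let $\sup g<\omega$ and $g_\infty>-\infty$, and choose $s^{m+\delta}=e^{(\omega-g_\infty+\eps)t}$. Then \eqref{lower} shows that the rate $e^{t\sup g}$ fails for every $\sigma<\sigma_*$. For constant $g$ one can take $\eps=0$, so the rate in Corollary~\ref{c-rates}(ii) is attained.
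\item[(ii)] Suppose that the logarithmic condition of Corollary~\ref{c-rates}(iii) fails. For each $t$ there are arbitrarily large $s$ with $(\omega-g(s))t\le(m+\delta)\log s$. Hence $\|E^1_{11}(t)\|\gtrsim e^{\omega t}$. So that condition is exactly what is needed for an expansion without loss of derivatives.
\item[(iii)] Let $\omega=0$ and $g(s)=-\jb s^{-\alpha}$ with $\alpha>0$. Splitting \eqref{Lambda} at $s\asymp(t/\log t)^{1/\alpha}$ gives $\Lambda_\sigma(t)\lesssim(\log t/t)^{\sigma/\alpha}$, and \eqref{lower} gives the matching lower bound. With cut-offs the logarithm is thus present even for self-adjoint $A$, in contrast with the theorem of Borichev and Tomilov \cite{BT} for full resolvents. Compare the optimality results in \cite{BBT,St}.
\end{enumerate}
\end{remark}

\subsection{Hypothesis (L) cannot be removed}
The next example uses cut-offs of width $1/N$. A wave crosses them in time $1/N$, which makes the cut-off resolvent smaller by the factor $1/N$.

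\begin{theorem}\label{t-hilbert}
Let $\gamma<0$ and $m\ge0$. There are a self-adjoint $A\le0$ on a Hilbert space and operators $Q_j$ which satisfy (Q) and (R) with $\omega=0$, $g\equiv\gamma$, $h(s)=\jb s^m$ and no poles, such that
\[
\|E^1_{11}(T)\|_{(\sigma,q)}\gtrsim T^{-\sigma}e^{\sigma\gamma T/(m+1)}
\]
along a sequence $T\to\infty$. In particular, the rate $e^{\gamma t}$ fails for every $\sigma<m+1$.
\end{theorem}
\begin{proof}
For each large integer $\ell\ge m$ put $N=2^\ell$ and $T=(m+1)|\gamma|^{-1}\log N$. Fix a spherical harmonic $Y_\ell$ of degree $\ell$. Let $Z_\ell\subset L^2(\RR^3)$ consist of the functions $x(|y|)Y_\ell(y/|y|)$. Let $\bX$ be the orthogonal sum of the blocks $Z_\ell\oplus Z_\ell$, and let $A=\Delta$. Put
\[
\cF(x_1,x_2)=(0,C(T)x_1),\qquad\widetilde\chi_j(y)=\chi_j(Ny).
\]
Define $Q_j$ by \eqref{cutoffs}, with $\widetilde\chi_j$ in place of $\chi_j$ when $j<T/8$. Huygens' principle in $\RR^3$ gives (Q)(i), (Q)(iii) and the description of $\bX_j$, as before.

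To prove (Q)(ii) we show that for each $j$ there is $l$ with
\begin{equation}\label{elliptic}
\|AQ_jx\|\lesssim\|Q_lx\|+\|Q_lAx\|.
\end{equation}
Let $B$ and $B'$ be the balls about $0$ of radii $(j+2)/N$ and $4(j+2)/N$, and let $v\in Z_\ell\cap H^2$. On $B'$ write $v=v_0+v_1$, where $v_1$ is the Newtonian potential with $\Delta v_1=1_{B'}\Delta v$. By Young's inequality, $\|v_1\|_{L^2(B')}\lesssim N^{-2}\|\Delta v\|_{L^2(B')}$. The harmonic function $v_0$ is a multiple of $|y|^\ell Y_\ell$, so $\|v_0\|_{L^2(B)}\le4^{-\ell}\|v_0\|_{L^2(B')}$. Since $4^{-\ell}=N^{-2}$, the rescaled interior elliptic estimate gives
\[
\|\Delta(\widetilde\chi_jv)\|\lesssim\|\Delta v\|_{L^2(B)}+N^2\|v\|_{L^2(B)}\lesssim\|\Delta v\|_{L^2(B')}+\|v\|_{L^2(B')}.
\]
Applied to $v=(I+\cF)x$, this proves \eqref{elliptic} with $l=4(j+2)$ on all but finitely many blocks. On the others it holds for large $l$ by the ordinary interior estimate. Increasing $l$ is harmless by (Q)(i).

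Next we check (R). As in Step 4 above, it suffices to consider the term $\widetilde\chi_i\cF S(t)x$ on the blocks with $T>8(d+1)$, where $d=i+j+1$. For $t\ge0$ its second component is $\frac12\widetilde\chi_iS(t-T)x_1$. Its derivative is bounded, and its transform is $\frac12e^{-\lambda T}W(\lambda)x_1$, where
\[
W(\lambda)x_1=\int_{-d/N}^{d/N}e^{-\lambda z}\widetilde\chi_iS(z)x_1\rmd z
=-\widetilde\chi_i\int_{\RR^3}\frac{\sinh(\lambda|\cdot-y'|)}{2\pi|\cdot-y'|}x_1(y')\rmd y'.
\]
The coefficient of $\lambda^{2k+1}$ in the last kernel is a polynomial of degree $2k$ in $y'$, which is orthogonal to $x_1$ if $2k<\ell$. So $W$ vanishes at $0$ to order at least $m$. Since $\|W(\lambda)\|\lesssim N^{-2}$ for $|\lambda|\le N$, the Schwarz lemma gives $\|W(\lambda)\|\lesssim N^{-2}(|\lambda|/N)^m$ there. For $|\lambda|\ge N$ and $\gamma<\re\lambda\le1$, integration by parts gives $\|\lambda W(\lambda)\|\lesssim N^{-1}$. Hence
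\[
\|W(\lambda)\|\lesssim N^{-m-1}\jb\lambda^{m-1},\qquad\gamma<\re\lambda\le1.
\]
As $|e^{-\lambda T}|\le N^{m+1}$ in this strip, (R) follows.

Finally, let $x=(x_1,0)$, where $x_1$ is the normalization of $\eta(N|y|)Y_\ell$ and $0\ne\eta\in C_c^\infty(\frac12,1)$. Then $\|x\|_n\lesssim(\ell N)^{2n}$ and $E^1_{11}(T)x=(0,\frac12x_1)$. By \eqref{test}, $\|E^1_{11}(T)\|_{(\sigma,q)}\gtrsim(\ell N)^{-\sigma}$, as claimed.
\end{proof}

\begin{remark}
The cut-offs in both examples satisfy the whole of Hypothesis (Q) of \cite{LP}, with the Fr\'echet space taken to be the completion of $\bX$ for the seminorms $\|Q_j\cdot\|$. They are uniformly bounded and converge strongly to $I$ on each block. Condition $(Q_7)$ of \cite{LP} follows from \eqref{elliptic}. In the first example \eqref{elliptic} holds because $\|v'\|\lesssim\|v\|+\|v''\|$ on unit intervals. Finally, $Q_j^*$ preserves $\dom(A^*)$. In the first example this is because $(\lambda^2-A)^{-1}[A,Q_j]$ is bounded. In the second it is because $A$ is self-adjoint, $\cF^*$ commutes with $A$, and the multiplications preserve $\dom(A)$.
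\end{remark}

\subsection{An example without cut-offs}
We finally take $Q_j=I$, the setting of \cite[Theorem 3.16]{LP}. We use Jordan blocks of growing size, as Zabczyk \cite{Za} and Wrobel \cite{Wr} did. Here the norm changes along each block, from the $\ell^r$ norm of a sequence to the $L^r$ norm of its Fourier series.

\begin{theorem}\label{t-global}
Let $1<r<\infty$, $\delta=|1-2/r|$ and $m\ge0$. There is a generator $B$ of a $C_0$-group on a space isomorphic to $\ell^r$ such that, for every $\gamma>1$,
\[
\|(\lambda\pm B)^{-1}\|\lesssim\jb{\im\lambda}^m,\qquad\re\lambda\ge\gamma,
\]
while the group and the cosine family generated by $A=B^2$ satisfy, for $\sigma<m+\delta$,
\[
\min\big\{\|e^{tB}\|_{(\sigma,q)},\|C(t)\|_{(\sigma,q)}\big\}\gtrsim t^{-1/2}\exp\big(2^{m+\delta-\sigma}t\big),\qquad t\in2\pi\NN.
\]
\end{theorem}
\begin{proof}
For each even $L\ge m+2$ put $N=2^L$. On sequences $v=(v_k)_{N\le k<2N}$ define
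\[
|v|_l^r=\sum_J\Big\|\sum_{k\in J}v_ke^{\rmi k\vartheta}\Big\|_{L^r(\TT)}^r,\qquad0\le l\le L,
\]
where $J$ runs over the dyadic subintervals of $[N,2N)$ of length $2^l$. By the triangle inequality and the boundedness of the Riesz projection, $|v|_l\asymp|v|_{l+1}$ with constants depending only on $r$. Let $Z_0,\dots,Z_L$ be the resulting normed spaces, listed with $l$ increasing if $r\ge2$ and with $l$ decreasing if $r<2$. The vector $\mathbf1=(1,\dots,1)$ has $|\mathbf1|_0=N^{1/r}$ and $|\mathbf1|_L\asymp N^{1/r'}$. Hence $\|\mathbf1\|_{Z_L}\asymp N^\delta\|\mathbf1\|_{Z_0}$.

The $L$th block is $Z_0\oplus\dots\oplus Z_L$, and $\bX$ is the $\ell^r$-sum of all these spaces. By the Marcinkiewicz--Zygmund inequalities \cite[Chapter X, \S7]{Zy}, the trigonometric polynomials with spectrum in an interval of $2^l$ integers, normed in $L^r(\TT)$, form a space uniformly isomorphic to $\ell^r_{2^l}$. Therefore $\bX$ is isomorphic to $\ell^r$.

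Let $\mathsf S$ map $Z_d$ identically to $Z_{d+1}$ for $d<L$, and $Z_L$ to zero. Let $\mathsf D$ multiply the $k$th entry by $k$. Then $\mathsf S$ is bounded and commutes with the isometric group $e^{\rmi t\mathsf D}$. So $B=\rmi\mathsf D+2^m\mathsf S$ generates a group, and $C(t)=\frac12(e^{tB}+e^{-tB})$. On the $L$th block,
\[
(\lambda\mp B)^{-1}=\sum_{d=0}^L(\pm2^m\mathsf S)^d(\lambda\mp\rmi\mathsf D)^{-d-1}.
\]
The term with $d=0$ has norm at most $1$. Let $\pi_k$ be the projection onto the $k$th entries. Each norm $|\cdot|_l$ dominates $|v_k|$ and equals one on the unit vectors, so $\|\mathsf S^d\pi_k\|\le1$. Hence the term with index $d\ge1$ has norm at most
\[
2^{md}\sum_{N\le k<2N}|\lambda\mp\rmi k|^{-d-1}.
\]
If $|\im\lambda|\ge N/2$, this is $\lesssim N^m\gamma^{-d}\lesssim\jb{\im\lambda}^m\gamma^{-d}$. Otherwise it is at most $2^{md}N(N/2)^{-d-1}\le2^{1-d}$. Summation over $d$ proves the resolvent bound.

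Let $x$ be the normalization of $\mathbf1\in Z_0$ in the $L$th block. By Bernstein's inequality, $\|B\|\lesssim N$ on this block, so $\|x\|_n\lesssim N^{2n}$. For $t\in2\pi\NN$ we have $e^{\rmi t\mathsf D}=I$. Since $L$ is even, the $Z_L$-components of both $e^{tB}x$ and $C(t)x$ equal $(2^mt)^L\mathsf S^Lx/L!$. By \eqref{test}, both norms in the statement are $\gtrsim(2^{m+\delta-\sigma}t)^L/L!$. For large $t$, take $L$ within distance $2$ of $2^{m+\delta-\sigma}t$ and apply Stirling's formula.
\end{proof}

Since $2\lambda(\lambda^2-A)^{-1}=(\lambda-B)^{-1}+(\lambda+B)^{-1}$, this example satisfies (R) with $g\equiv\gamma$ for every $\gamma>1$, with no poles. Given $\sigma<m+\delta$, choose $1<\gamma<2^{m+\delta-\sigma}$. The rate $e^{\gamma t}$ then fails for data of order $\sigma$.

For $m=0$ this shows that the exponent $|1-2/r|$ of Weis and Wrobel \cite{WW} cannot be lowered on $\ell^r$. Van Neerven \cite{vN} obtained the smaller exponent $|1/2-1/r|$, given by type and cotype, under the assumption that the resolvent is $R$-bounded; see also \cite{RV}. By Theorem~\ref{t-global}, that assumption cannot be weakened to boundedness in norm when $r\ne2$.

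\begin{thebibliography}{99}
\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber, F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.
\bibitem{BBT} C. J. K. Batty, A. Borichev, Y. Tomilov, $L^p$-tauberian theorems and $L^p$-rates for energy decay, \emph{J. Funct. Anal.} 270 (2016), 1153--1201.
\bibitem{BD} C. J. K. Batty, T. Duyckaerts, Non-uniform stability for bounded semi-groups on Banach spaces, \emph{J. Evol. Equ.} 8 (2008), 765--780.
\bibitem{BT} A. Borichev, Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, \emph{Math. Ann.} 347 (2010), 455--478.
\bibitem{CS} R. Chill, D. Seifert, Quantified versions of Ingham's theorem, \emph{Bull. Lond. Math. Soc.} 48 (2016), 519--532.
\bibitem{D} G. Debruyne, A general quantified Ingham--Karamata Tauberian theorem, arXiv:2411.03809.
\bibitem{DRV} C. Deng, J. Rozendaal, M. Veraar, Improved polynomial decay for unbounded semigroups, arXiv:2407.09323.
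\bibitem{DZ} S. Dyatlov, M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.
\bibitem{LP} Y. Latushkin, A. Pogan, Solutions of abstract wave equations, eigenvalues and resonances, arXiv:2510.03637.
\bibitem{LaxP} P. D. Lax, R. S. Phillips, \emph{Scattering Theory}, Academic Press, 1967.
\bibitem{vN} J. van Neerven, Asymptotic behaviour of $C_0$-semigroups and $\gamma$-boundedness of the resolvent, \emph{J. Math. Anal. Appl.} 358 (2009), 380--388.
\bibitem{N} D. J. Newman, Simple analytic proof of the prime number theorem, \emph{Amer. Math. Monthly} 87 (1980), 693--696.
\bibitem{PV} G. Popov, G. Vodev, Distribution of the resonances and local energy decay in the transmission problem, \emph{Asymptot. Anal.} 19 (1999), 253--265.
\bibitem{RV} J. Rozendaal, M. Veraar, Stability theory for semigroups using $(L^p,L^q)$ Fourier multipliers, \emph{J. Funct. Anal.} 275 (2018), 2845--2894.
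\bibitem{St} R. Stahn, Local decay of $C_0$-semigroups with a possible singularity of logarithmic type at zero, arXiv:1710.10593.
\bibitem{V} B. R. Vainberg, \emph{Asymptotic Methods in Equations of Mathematical Physics}, Gordon and Breach, 1989.
\bibitem{Vo} G. Vodev, On the uniform decay of the local energy, \emph{Serdica Math. J.} 25 (1999), 191--206.
\bibitem{WW} L. Weis, V. Wrobel, Asymptotic behavior of $C_0$-semigroups in Banach spaces, \emph{Proc. Amer. Math. Soc.} 124 (1996), 3663--3671.
\bibitem{Wr} V. Wrobel, Asymptotic behavior of $C_0$-semigroups in $B$-convex spaces, \emph{Indiana Univ. Math. J.} 38 (1989), 101--114.
\bibitem{Za} J. Zabczyk, A note on $C_0$-semigroups, \emph{Bull. Acad. Polon. Sci.} 23 (1975), 895--898.
\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, Vol. II, 2nd ed., Cambridge Univ. Press, 1959.
\end{thebibliography}

\end{document}
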